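\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}\hypersetup{colorlinks=true,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[The free boundary of the lower dimensional obstacle problem]
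{On the measure and the structure of thin free boundaries
via the Hessian of the frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Focardi and Spadaro on the lower
dimensional obstacle problem in $\R^{n+1}$, for every weight $|x_{n+1}|^a$
with $a\in(-1,1)$:
\begin{itemize}
\item[(i)] the free boundary has locally finite $(n-1)$-dimensional Minkowski
content;
\item[(ii)] it is $\cH^{n-1}$-rectifiable;
\item[(iii)] outside a set of dimension at most $n-2$ the frequency is that of
a planar solution, and the blow-up is unique at $\cH^{n-1}$-almost every point.
\end{itemize}
No Reifenberg theorem, rectifiability criterion or $\beta$-number is used.
They are replaced by an identity for the Hessian of the frequency with respect
to the base point.
\end{abstract}

\maketitle

\section{Introduction}

The free boundary of the thin obstacle problem can consist entirely of points
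to which the classical regularity theory does not apply. Focardi and Spadaro
\cite{FS18} proved that it is nevertheless a rectifiable set of locally finite
Minkowski content. Their argument rests on two deep results of geometric
measure theory: the discrete Reifenberg theorem of Naber and Valtorta
\cite{NV17} and the rectifiability criterion of Azzam and Tolsa \cite{AT15}.
The purpose of this note is to show that Vitali's covering lemma and the
extension of Lipschitz functions are enough.

\subsection{The problem}
Fix $n\geq1$ and $a\in(-1,1)$, and put $s:=\frac{1-a}2$ and
$\mm:=|x_{n+1}|^a\cL^{n+1}$. We identify $\R^n$ with $\{x_{n+1}=0\}$. For a
ball $B\subset\R^{n+1}$ we write $B':=B\cap\R^n$ and
$B^+:=B\cap\{x_{n+1}>0\}$. A \emph{solution} in $B_1$ is a function
$u\in H^1(B_1,\mm)$, even in $x_{n+1}$ and nonnegative on $B_1'$, which
minimizes $\int|\nabla u|^2\dd\mm$ among all such functions with the same
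boundary values. With $\Lambda(u):=\{x\in B_1':u(x)=0\}$, the Euler--Lagrange
conditions are
\begin{equation}\label{e:pb}
\dv(|x_{n+1}|^a\nabla u)\leq0\ \text{ in }B_1,\qquad
\dv(|x_{n+1}|^a\nabla u)=0\ \text{ in }B_1\setminus\Lambda(u).
\end{equation}
The \emph{free boundary} $\Gamma(u)$ is the boundary of $\Lambda(u)$ relative
to $B_1'$. The \emph{blow-ups} at $x\in\Gamma(u)$ are the limit points as
$r\downarrow0$ of
\[
u_{x,r}:=\frac{u(x+r\,\cdot)}{\|u(x+r\,\cdot)\|_{L^2(\de B_1,|y_{n+1}|^a\cH^n)}}.
\]
They are homogeneous of a common degree $\lambda(x)$, the \emph{frequency} of
$u$ at $x$.

\subsection{A short survey of earlier work}\leavevmode

\smallskip
\noindent{\bf A. Special frequencies.}
The optimal regularity of $u$, and the regularity of $\Gamma(u)$ near points of
frequency $1+s$, were obtained in \cite{AC04,ACS08} for $a=0$ and in
\cite{CSS08} in general. Points of even frequency were studied in \cite{GP09}.
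That the frequency $3$ occurs on the free boundary for $a=0$ has been shown only
recently \cite{FR26}.

\smallskip
\noindent{\bf B. Structure of the whole free boundary.}
Rectifiability for all $a$ is proved in \cite{FS18}. For $a=0$ it also follows
from the work of Krummel and Wickramasekera on two-valued harmonic functions
\cite{KW13}. In the same case Franceschini and Serra \cite{FrSe} cover
$\Gamma(u)$ by countably many $C^{1,1}$ manifolds, up to a set of dimension at
most $n-2$. These two works are based on fine asymptotics for $u$ and do not
give the Minkowski bound.

\smallskip
\noindent{\bf C. Measure estimates.}
The Minkowski bound of \cite{FS18} has been extended to nonzero obstacles
\cite{FS19} and to variable coefficients \cite{AFS24}. For $a=0$, Stanbury
\cite{St26} derives such bounds from the theorem of De Lellis, Marchese, Spadaro
and Valtorta on multiple-valued functions \cite{DMSV}. To our knowledge, all
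existing proofs depend on the Reifenberg theorem of \cite{NV17}.

\subsection{The main results}
We prove Theorems 1.1--1.3 of \cite{FS18} in the following form. Here
$\cT_r(E)$ is the open $r$-neighbourhood of $E$ in $\R^{n+1}$, and $u$ is any
solution in $B_1$.

\begin{theorem}\label{t:measure}
For every compact $K\subset B_1'$ there is a constant $C$ such that
\[
\cL^{n+1}\big(\cT_r(\Gamma(u)\cap K)\big)\leq C\,r^2\qquad\forall\,r\in(0,1).
\]
\end{theorem}

\begin{theorem}\label{t:rect}
Up to an $\cH^{n-1}$-null set, $\Gamma(u)$ is contained in a countable union of
$(n-1)$-dimensional $C^1$ submanifolds.
\end{theorem}

\begin{theorem}\label{t:freq}
There is a set $\Sigma(u)\subset\Gamma(u)$ of Hausdorff dimension at most $n-2$
(empty if $n=1$) such that
\[
\lambda(x)\in J:=\{2m,\ 2m-1+s,\ 2m+2s\,:\,m=1,2,\dots\}
\qquad\forall\,x\in\Gamma(u)\setminus\Sigma(u).
\]
At $\cH^{n-1}$-a.e.\ $x\in\Gamma(u)$ the blow-up is unique and equals
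$h_{\lambda(x)}(y\cdot e_x,y_{n+1})$, where $e_x\in\R^n$ is a unit vector and
the profile $h_\lambda$ is determined by $\lambda$.
\end{theorem}

\subsection{Comments on the main results}
Only the proofs are new. The uniqueness in Theorem~\ref{t:freq} is stated for
all three families of frequencies; in this generality it is due to Colombo,
Spolaor and Velichkov \cite{CSV}, who deduce it from the results of
\cite{FS18}. As in \cite{FS18}, the constant in Theorem~\ref{t:measure} depends
only on $n$, $a$, $\dist(K,\de B_1)$ and the frequency of $u$ in $B_1$
(Remark~\ref{r:constant}).

The one fact about the obstacle problem that we quote in proving
Theorems~\ref{t:measure} and~\ref{t:rect} is the H\"older estimate for $u$ and
its (weighted) first derivatives. In particular, these two proofs need no
classification of homogeneous solutions.

\subsection{Concerning the proofs}
Let $M(x,r)$ be the Gram matrix of $\de_1u,\dots,\de_nu$ in $B_r(x)$, taken
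modulo multiples of $u$, and let $\sigma(x,r)$ be its second largest
eigenvalue. When $\sigma$ is small, $P:=M/\tr M$ is close to the projection
onto a line, which serves as a normal to the free boundary. Differentiating the
monotonicity formula twice in $x$, we show that if the frequency drops by
$\Delta$ between the scales $8r$ and $\rho$, then
\begin{equation}\label{e:key}
|P(x,r)-P(x,\rho)|^2\leq
C\,\Delta\,\Big(1+\int_\rho^{2r}\sigma(x,t)\,\frac{\dd t}t\Big).
\end{equation}
It is elementary that the last integral is bounded on average over \emph{any}
Lipschitz graph. So where the frequency drops little, the normal rarely turns,
and one can work with graphs over fixed coordinate hyperplanes. There is no need
to construct approximating manifolds scale by scale, or to assume a measure
bound inductively.

The other ingredients are adapted from earlier work. Frequencies with a cut-off
come from \cite{DS16}, and their first derivative in $x$ is used in
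\cite{DMSV,FS18}. Inequality \eqref{e:twopoint} is a quantitative form of cone
splitting \cite{CN13}. The induction on the frequency drop, with its
lower-dimensional alternative, follows \cite{NV17}, and Lemma~\ref{l:graph} is
an elementary relative of the $L^2$ approximation theorem there.
Lemma~\ref{l:flat} plays the role of the rigidity statement in
\cite[\S5]{FS18}. Stopping a Lipschitz graph when the tangent plane turns is
the corona construction of David and Semmes \cite{DS91}. The closest precedent
for \eqref{e:key} that we know is due to Lin and Shen \cite{LS22}, who estimate
critical sets for linear equations by controlling the turning of approximate
tangent planes through spherical harmonics. Spatial derivatives of a mollified
monotone quantity are also used in \cite{NV24}, to construct approximating
manifolds.

\subsection{Structure of the paper}
The frequency is introduced in \S\ref{s:prelim}, and \eqref{e:key} is proved in
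\S\ref{s:estimates}. Three geometric lemmas on $\sigma$ are collected in
\S\ref{s:sigma}. The three theorems are proved in \S\ref{s:measure},
\S\ref{s:rect} and \S\ref{s:blowup}. The planar homogeneous solutions, needed
only for the last theorem, are determined in Appendix~\ref{a:2d}.

\section{Preliminaries on the thin obstacle problem}\label{s:prelim}

\subsection{Regularity and blow-ups}
Write $\nabla_\tau u:=(\de_1u,\dots,\de_nu)$. We quote two results of
Caffarelli, Salsa and Silvestre \cite[\S\S4--6]{CSS08}. The first is combined
with the local $L^\infty$ bound of \cite[Theorem~2.3.1]{FKS82}, and the second
is used only in \S\ref{s:blowup}.

\begin{theorem}\label{t:reg}
Let $u$ be a solution in $B_1$.
\begin{itemize}
\item[(i)] The functions $u$, $\nabla_\tau u$ and $x_{n+1}^a\de_{n+1}u$ extend
continuously from $B_1^+$ to $B_1^+\cup B_1'$. For some $\alpha=\alpha(a)>0$,
their norms in $C^\alpha(B_{1/2}^+)$ are at most
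$C(n,a)\|u\|_{L^2(B_1,\mm)}$.
\item[(ii)] For each $x\in\Gamma(u)$ there is $\lambda(x)\geq1+s$ such that
every sequence $r_k\downarrow0$ has a subsequence along which $u_{x,r_k}$
converges, locally uniformly and in $H^1_{\rm loc}(\R^{n+1},\mm)$, to a
$\lambda(x)$-homogeneous solution.
\end{itemize}
\end{theorem}

Let $\de^au$ be the value of $x_{n+1}^a\de_{n+1}u$ on $B_1'$. By \eqref{e:pb},
and because the zeros of $u|_{B_1'}$ are minima,
\begin{equation}\label{e:bc}
\de^au\leq0,\quad u\,\de^au=0,\quad\nabla_\tau u\;\de^au=0\ \text{ on }B_1',
\qquad u=\de^au=0\ \text{ on }\Gamma(u).
\end{equation}
From now on $u\not\equiv0$, since otherwise $\Gamma(u)=\emptyset$. Being even
and analytic in $B_1^+$, $u$ vanishes on no open set.

\subsection{The frequency function}
Fix a smooth radial function $\phi:\R^{n+1}\to[0,1]$ with $\phi=1$ on $B_{1/2}$
and $\{\phi>0\}=B_1$. For $x\in B_1'$ and $0<r\leq1-|x|$ put
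\[
\phi_{x,r}(y):=\phi\Big(\frac{y-x}r\Big),\qquad
\psi_{x,r}(y):=r^2\int_{|y-x|/r}^\infty t\,\phi(te_1)\dd t,\qquad
R_x(y):=(y-x)\cdot\nabla u(y).
\]
Thus $\nabla\psi_{x,r}=-(y-x)\phi_{x,r}$. The frequency is $I:=D/H\geq0$, where
\[
H(x,r):=\int u^2\phi_{x,r}\dd\mm,\qquad
D(x,r):=\int|\nabla u|^2\psi_{x,r}\dd\mm.
\]
These functions are smooth in $(x,r)$. We also use the semidefinite scalar
product
\begin{equation}\label{e:product}
\langle f,g\rangle_{x,r}:=\frac1H\int fg\,\phi_{x,r}\dd\mm
-\frac1{H^2}\int fu\,\phi_{x,r}\dd\mm\int gu\,\phi_{x,r}\dd\mm,
\qquad H=H(x,r).
\end{equation}
It is unchanged if a constant multiple of $u$ is added to $f$ or to $g$, and
its seminorm satisfies
\[
\|f\|_{x,r}^2=\min_{b\in\R}\frac1H\int(f-bu)^2\phi_{x,r}\dd\mm.
\]

\begin{lemma}\label{l:first}
For $r<1-|x|$ and $i=1,\dots,n$,
\begin{equation}\label{e:first}
r\,\de_rI(x,r)=2\|R_x\|_{x,r}^2,\qquad
\de_{x_i}I(x,r)=2\langle R_x,\de_iu\rangle_{x,r}.
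\end{equation}
Moreover, $r\,\de_r\log H=n+1+a+2I$.
\end{lemma}

\begin{proof}
Let $X$ be $\psi_{x,r}e_i$ or $\psi_{x,r}(y)(y-x)$. Apply the divergence
theorem in $\{y_{n+1}>t\}$ to the fields
\[
y_{n+1}^a\psi_{x,r}\,u\nabla u\qquad\text{and}\qquad
y_{n+1}^a\big(|\nabla u|^2X-2(X\cdot\nabla u)\nabla u\big).
\]
The boundary terms vanish as $t\downarrow0$, by \eqref{e:bc} and because
$t^a|X_{n+1}||\nabla u|^2=O(t^{1-|a|})$. We obtain
\[
D=\int uR_x\phi_{x,r}\dd\mm,\qquad
\int\Big(|\nabla u|^2\Big(\dv X+a\frac{X_{n+1}}{y_{n+1}}\Big)
-2\,(\nabla X\,\nabla u)\cdot\nabla u\Big)\dd\mm=0.
\]
Since $r\de_r\psi_{x,r}=2\psi_{x,r}-(y-x)\cdot\nabla\psi_{x,r}$, the two
choices of $X$ give
\[
\de_{x_i}D=2\int R_x\,\de_iu\,\phi_{x,r}\dd\mm,\qquad
r\de_rD=(n+1+a)D+2\int R_x^2\,\phi_{x,r}\dd\mm.
\]
The change of variables $y=x+rz$ gives
\[
\de_{x_i}H=2\int u\,\de_iu\,\phi_{x,r}\dd\mm,\qquad r\de_rH=(n+1+a)H+2D.
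\]
Now \eqref{e:first} is the quotient rule.
\end{proof}

Note that $I(x,\cdot)$ is nondecreasing for every $x\in B_1'$, whether or not
$x$ is a free boundary point.

\subsection{Conventions}
Fix a compact set $K\subset B_1'$ and put
\[
\Gamma_K:=\Gamma(u)\cap K,\qquad d:=\tfrac16\dist(K,\de B_1),\qquad
L:=\max\{I(x,4d):x\in\R^n,\ \dist(x,K)\leq d\}.
\]
In the statements below it is understood that all base points lie in $\R^n$
within distance $d$ of $K$, and that all radii appearing are at most $d$. The
constants $c,C>0$ depend only on $n$, $a$ and $L$, unless otherwise indicated.
By Lemma~\ref{l:first},
\begin{equation}\label{e:doubling}
H(x,r)\leq(r/t)^{n+1+a+2L}H(x,t)\qquad\text{for }0<t\leq r\leq4d.
\end{equation}
For an $n\times n$ matrix $A$, $|A|$ is the operator norm and
$A[\xi]:=A\xi\cdot\xi$. We set
\[
W(x,r):=\|R_x\|_{x,r}^2=\tfrac12\,r\,\de_rI(x,r),\qquad
M_{ij}(x,r):=r^2\langle\de_iu,\de_ju\rangle_{x,r}\quad(1\leq i,j\leq n),
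\]
so that $M(x,r)[\xi]=r^2\|\de_\xi u\|_{x,r}^2$. Finally, $\sigma(x,r)$ is the
second largest eigenvalue of $M(x,r)$, counted with multiplicity. If $n=1$ we
put $\sigma:=0$.

\section{Main estimates on the frequency}\label{s:estimates}

\subsection{Change of base point}

\begin{lemma}\label{l:compare}
Let $B_r(x)\subset B_{\rho/2}(z)$ and $\rho\leq Ar$. Then, for fixed functions
$f,g\in L^2(B_1,\mm)$,
\[
r^k\,\big|\nabla_x^k\langle f,g\rangle_{x,r}\big|
\leq C(A)\,\|f\|_{z,\rho}\|g\|_{z,\rho},\qquad k=0,1,2.
\]
\end{lemma}

\begin{proof}
By \eqref{e:doubling},
$\int_{B_r(x)}u^2\dd\mm\leq H(z,\rho)\leq H(x,3\rho)\leq C(A)H(x,r)$. After
subtracting a constant multiple of $u$ we may assume that
$\int_{B_r(x)}f^2\dd\mm\leq H(z,\rho)\|f\|_{z,\rho}^2$, and likewise for $g$.
In \eqref{e:product} the derivatives fall only on the factors $\phi_{x,r}$,
including those in $H$, and
$r^k|\nabla_x^k\phi_{x,r}|\leq C\mathbf 1_{B_r(x)}$. Each resulting term is
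bounded by the Cauchy--Schwarz inequality.
\end{proof}

\begin{corollary}
If $|x-y|\leq r$, then
\begin{gather}
W(x,r)+|M(x,r)|\leq C,\label{e:upper}\\
W(x,r)\leq C\big(I(x,4r)-I(x,2r)\big),\label{e:drop}\\
\sigma(x,r)\leq C\sigma(y,4r),\label{e:sigma}\\
M(x,r)[y-x]\leq Cr^2\big(W(x,4r)+W(y,4r)\big).\label{e:twopoint}
\end{gather}
\end{corollary}

\begin{proof}
We have $r^2\int_{B_r(x)}|\nabla u|^2\dd\mm\leq CD(x,2r)\leq CH(x,r)$, which
gives \eqref{e:upper}. The rest follows from Lemma~\ref{l:compare} with $k=0$.
For \eqref{e:drop}, integrate $W(x,r)\leq CW(x,t)$ over $t\in[2r,4r]$. For
\eqref{e:sigma}, use $M(x,r)\leq CM(y,4r)$ and the min-max principle. For
\eqref{e:twopoint}, use $\de_{y-x}u=R_x-R_y$.
\end{proof}

\subsection{Nondegeneracy at the free boundary}

\begin{lemma}\label{l:trace}
If $x\in\Gamma_K$, then $\tr M(x,r)\geq c$.
\end{lemma}

\begin{proof}
Otherwise, rescaling and \eqref{e:doubling} produce solutions $u_k$ in $B_1$
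with $0\in\Gamma(u_k)$, and vectors $b_k\in\R^n$, such that
\[
\int_{B_1}u_k^2\dd\mm\leq C,\qquad\int_{B_{1/2}}u_k^2\dd\mm\geq c,\qquad
\int_{B_{1/2}}|\nabla_\tau u_k-b_ku_k|^2\dd\mm\to0.
\]
By Theorem~\ref{t:reg}(i) the $b_k$ are bounded, and along a subsequence $u_k$,
$\nabla_\tau u_k$ and $x_{n+1}^a\de_{n+1}u_k$ converge uniformly in
$B_{1/2}^+$. The limit $v\not\equiv0$ of $u_k$ satisfies $\nabla_\tau v=bv$ for
some $b\in\R^n$, so $v=e^{b\cdot x}g(x_{n+1})$. The equation and \eqref{e:bc}
give
\[
(t^ag')'=-|b|^2t^ag,\qquad g(0)=0,\qquad\lim_{t\downarrow0}t^ag'(t)=0.
\]
Two integrations yield $\max_{[0,t]}|g|\leq C|b|^2t^2\max_{[0,t]}|g|$. So $g$
vanishes near $0$, hence everywhere. This is a contradiction.
\end{proof}

For $x\in\Gamma_K$ we can therefore define $P(x,r):=M(x,r)/\tr M(x,r)$. Clearly
$|P|\leq1$.

\subsection{The Hessian of the frequency}
The next estimate is the heart of the paper.

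\begin{proposition}\label{p:turn}
Let $x\in\Gamma_K$, $0<\rho\leq r$ and $\Delta:=I(x,8r)-I(x,\rho)$. Then
\[
|P(x,r)-P(x,\rho)|^2\leq
C\,\Delta\,\Big(1+\int_\rho^{2r}\sigma(x,t)\,\frac{\dd t}t\Big).
\]
\end{proposition}

\begin{proof}
Since $|P|\leq1$, we may assume that $\Delta$ is smaller than a suitable
constant $c$. Let $t\in[\rho,r]$; all quantities are evaluated at $(x,t)$
unless otherwise indicated.

\smallskip
\noindent{\bf 1.} \emph{An identity.}
Denote by $\langle f,g\rangle_j$ and $\langle f,g\rangle_{ij}$ the first and
second partial derivatives of $x\mapsto\langle f,g\rangle_{x,t}$ with $f$ and
$g$ held fixed. Define the matrices
\[
S:=-\frac{t^2}2\nabla_x^2I,\qquad
T_{ij}:=t^2\langle R_x,\de_iu\rangle_j,\qquad
Q_{ij}:=t^2\langle R_x,R_x\rangle_{ij}.
\]
Since $\de_{x_j}R_x=-\de_ju$, differentiating the second identity in
\eqref{e:first} gives $S=M-T$. In particular, \emph{$T$ is symmetric}.
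Differentiating $W=\langle R_x,R_x\rangle_{x,t}$ twice now gives
$t^2\nabla_x^2W=2M-4T+Q$. By the first identity in \eqref{e:first},
$t\de_tS=2S-t^2\nabla_x^2W$. Hence
\begin{equation}\label{e:hessian}
S=M-T,\qquad t\,\de_tS=2T-Q.
\end{equation}

\smallskip
\noindent{\bf 2.} \emph{$T$ is almost a multiple of $S$.}
Put $w:=W(x,2t)$ and $\bar\sigma:=\sigma(x,2t)$. Let $\nu$ be a unit
eigenvector for the largest eigenvalue of $M(x,2t)$. For unit vectors
$e\in\R^n$ we have $t\|\de_eu\|_{x,2t}\leq C$, and
$t\|\de_eu\|_{x,2t}\leq\sqrt{\bar\sigma}$ if $e\perp\nu$. By symmetry,
$(Te)_j=t^2\langle R_x,\de_eu\rangle_j$. So Lemma~\ref{l:compare} gives
$|Q|\leq Cw$, $|T|\leq C\sqrt w$, and
\[
|Te|\leq C\sqrt{w\bar\sigma},\qquad|Me|\leq C\sqrt{\bar\sigma}\qquad
\text{for unit }e\perp\nu.
\]
As $T$ and $M$ are symmetric, it follows that
\[
T=T[\nu]\,\nu\otimes\nu+O(\sqrt{w\bar\sigma}),\qquad
M=M[\nu]\,\nu\otimes\nu+O(\sqrt{\bar\sigma}).
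\]
The leading terms cancel in $(\tr M)T-(\tr T)M$. Therefore
\begin{equation}\label{e:cancel}
|(\tr S)T-(\tr T)S|=|(\tr M)T-(\tr T)M|\leq C\sqrt{w\bar\sigma}.
\end{equation}

\smallskip
\noindent{\bf 3.} \emph{Integration.}
By \eqref{e:drop}, $w\leq C\Delta$, so $|S-M|\leq C\sqrt\Delta$. Since $\Delta$
is small, Lemma~\ref{l:trace} gives $\tr S\geq c$, and $\hat S:=S/\tr S$
satisfies $|\hat S-P|\leq C\sqrt\Delta$. By \eqref{e:hessian} and
\eqref{e:cancel},
\[
|t\,\de_t\hat S|\leq C\big(\sqrt{w\bar\sigma}+w\big).
\]
Integrate this over $[\rho,r]$ against $\dd t/t$. Since
$\int_\rho^rW(x,2t)\dd t/t\leq\Delta$, the Cauchy--Schwarz inequality completes
the proof.
\end{proof}

\section{The second eigenvalue and the geometry of the free boundary}
\label{s:sigma}

\subsection{An integral bound on Lipschitz graphs}
Put $\kappa:=16n$. Let $e\in\{e_1,\dots,e_n\}$, and let $\pi$ be the orthogonal
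projection of $\R^n$ onto $e^\perp\subset\R^n$. By a \emph{graph} we mean the
image of a $\kappa$-Lipschitz map $\gamma:e^\perp\to\R^n$ with
$\pi\circ\gamma=\mathrm{id}$. If $n=1$, a graph is a point and $e^\perp$
carries the counting measure.

\begin{lemma}\label{l:graph}
Let $\gamma$ be as above, $x_0\in K$ and $U_r:=\gamma^{-1}(B_r(x_0))$. For
$r\leq d/4$,
\[
\int_{U_r}\int_0^r\sigma(\gamma(p),t)\,\frac{\dd t}t\dd p\leq Cr^{n-1}.
\]
\end{lemma}

\begin{proof}
We may assume $n\geq2$ and $e=e_n$. Fix $p\in U_r$ and $t\leq r$. Put
$y_0:=\gamma(p)$ and $y_j:=\gamma(p+te_j/\kappa)$ for $1\leq j\leq n-1$, so that
$|y_j-y_0|\leq t$. The plane spanned by the first two eigenvectors of
$M(y_0,t)$ contains a unit vector $\omega\perp e_n$, and
$M(y_0,t)[\xi]\geq\sigma(y_0,t)(\xi\cdot\omega)^2$ for all $\xi$. Since
$(y_j-y_0)\cdot\omega=t\omega_j/\kappa$, inequality \eqref{e:twopoint} gives
\[
\sigma(y_0,t)\leq\frac{\kappa^2}{t^2}\sum_{j=1}^{n-1}M(y_0,t)[y_j-y_0]
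\leq C\sum_{j=0}^{n-1}W(y_j,4t).
\]
Hence
$\int_{U_r}\sigma(\gamma(p),t)\dd p\leq C\int_{U_{2r}}W(\gamma(p),4t)\dd p$.
Finally, $\int_0^rW(x,4t)\dd t/t\leq L/2$ for every base point $x$, and
$U_{2r}$ has measure at most $Cr^{n-1}$.
\end{proof}

\subsection{Almost homogeneous solutions}
Suppose that $W$ is small. The next two lemmas treat the cases in which
$\sigma$ is large and small, respectively.

\begin{lemma}\label{l:split}
Let $x\in E\subset K$, $\diam E\leq r$ and $\theta\in(0,1)$. Suppose that
$\sigma(x,r)>0$ and that $W(y,4r)\leq\theta^2\sigma(x,r)$ for all $y\in E$.
Then $E$ is a union of at most $C\theta^{2-n}$ sets of diameter at most
$\theta r$.
\end{lemma}

\begin{proof}
Let $V\subset\R^n$ be the $(n-2)$-plane through $x$ orthogonal to the first two
eigenvectors of $M(x,r)$. For $y\in E$, \eqref{e:twopoint} gives
\[
\sigma(x,r)\dist(y,V)^2\leq M(x,r)[y-x]\leq C\theta^2r^2\sigma(x,r).
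\]
So $E$ lies within distance $C\theta r$ of an $(n-2)$-dimensional disc of
radius $r$.
\end{proof}

\begin{lemma}\label{l:flat}
For every $\tau>0$ there is $\delta=\delta(\tau,n,a,L)>0$ with the following
property. If $z\in\Gamma_K$, $W(z,r)\leq\delta$ and $\sigma(z,r)\leq\delta$,
then
\[
P(z,r)[x-y]\leq\tau r^2\qquad\forall\,x,y\in\Gamma_K\cap B_{r/4}(z).
\]
\end{lemma}

\begin{proof}
Let $\nu$ be a unit eigenvector for the largest eigenvalue of $M(z,r)$. Let
$t\in(0,\frac14)$ be small, and write $\|\cdot\|:=\|\cdot\|_{y,tr}$. If
$\delta\leq t^2$ is small enough in terms of $t$, Lemma~\ref{l:compare} gives
\[
\|R_z\|\leq1,\qquad r\|\de_eu\|\leq1\quad\text{for unit }e\perp\nu.
\]
By Lemma~\ref{l:trace} at $(y,tr)$ we have
$c\leq t^2r^2\|\de_\nu u\|^2+nt^2$. So $r\|\de_\nu u\|\geq c/t$ for small $t$.
On the other hand, $\de_{y-z}u=R_z-R_y$ and \eqref{e:upper} give
\[
|(y-z)\cdot\nu|\,\|\de_\nu u\|\leq\|R_z\|+\|R_y\|+1\leq C.
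\]
Thus $|(y-z)\cdot\nu|\leq Ctr$ with $C$ independent of $t$, and the same holds
for $x$. It follows that $M(z,r)[x-y]\leq Ct^2r^2+\delta r^2\leq Ct^2r^2$.
Divide by $\tr M(z,r)\geq c$ and choose $t$ small.
\end{proof}

\section{The measure of the free boundary}\label{s:measure}

Put $r_0:=10^{-3}d$. A \emph{piece} of \emph{size} $r\in(0,r_0]$ is a pair
$(E,r)$ with $\emptyset\neq E\subset\Gamma_K$ and $\diam E\leq r$. Its
\emph{level} is the number $\sup_{x\in E}I(x,400r)\in[0,L]$.

\begin{proposition}\label{p:cover}
There is $\eta=\eta(n,a,L)>0$ with the following property. For every piece
$(E,r)$ of level $\ell$ there are a union $G$ of at most $n$ graphs and at most
countably many pieces $(E_j,r_j)$, $j\in\cA\cup\cB$, such that:
\begin{itemize}
\item[(i)] $E\subset G\cup\bigcup_jE_j$, and $E_j\subset E\cap\cT_{Cr_j}(G)$ for
all $j$;
\item[(ii)] the pieces in $\cA$ have level at most $\ell$, and
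$\sum_{\cA}r_j^{n-1}\leq\frac12r^{n-1}$;
\item[(iii)] the pieces in $\cB$ have level at most $\ell-\eta$, and
$\sum_{\cB}r_j^{n-1}\leq Cr^{n-1}$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:measure}]
Fix $\eps\in(0,r_0]$, and let $\cN(E)$ be the least number of balls of radius
$\eps$ that cover $E$. Let $m_k\geq0$ be the least constant such that
$\cN(E)\leq m_k(r/\eps)^{n-1}$ for all pieces $(E,r)$ with $r\geq\eps$ and
level less than $k\eta$. Then $m_0=0$ and $m_k\leq\cN(K)<\infty$.

Apply Proposition~\ref{p:cover} to such a piece. The set $E\cap G$ and all the
$E_j$ with $r_j<\eps$ lie in $E\cap\cT_{C\eps}(G)$, which is covered by
$C(r/\eps)^{n-1}$ balls of radius $\eps$. Applying the definition of $m_k$ and
$m_{k-1}$ to the other pieces, we get
\[
m_k\leq C+\tfrac12m_k+Cm_{k-1}.
\]
So $m_k\leq C^k$, independently of $\eps$. Take $k:=\lfloor L/\eta\rfloor+1$
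and split $\Gamma_K$ into at most $Cr_0^{-n}$ pieces of size $r_0$. Then
\[
\cL^{n+1}(\cT_\eps(\Gamma_K))\leq C\eps^{n+1}\cN(\Gamma_K)\leq Cr_0^{-1}\eps^2.
\]
For $\eps\in(r_0,1)$ the left-hand side is at most
$\cL^{n+1}(B_2)\leq Cr_0^{-2}\eps^2$.
\end{proof}

\begin{remark}\label{r:constant}
The number $L$ is bounded in terms of $n$, $a$, $d$ and any $A\geq I(0,1)$.
Indeed, the solutions with $H(0,1)=1$ and $I(0,1)\leq A$ are locally bounded in
$H^1(B_1,\mm)$, hence precompact under local uniform convergence. They satisfy
$H(0,\frac12)\geq2^{-(n+1+a+2A)}$, so their limits are nonzero and vanish on no
open set. Thus $H(x,4d)$ is bounded below, and $D(x,4d)$ above, uniformly in
this class.
\end{remark}

\subsection{Proof of Proposition~\ref{p:cover}}
Let $\delta$ be given by Lemma~\ref{l:flat} for $\tau:=10^{-4}/n$. We fix
$\eta$ at the end; until then it is assumed small, and no constant depends on
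it.

Since $\tr P=1$, the set $E$ is the union of the $n$ sets
\[
F:=\{x\in E:\ P(x,25r)[e]\geq1/n\},\qquad e\in\{e_1,\dots,e_n\}.
\]
We treat each of them separately. Fix $e$, and let $\pi$ be the projection onto
$e^\perp$.

\smallskip
\noindent{\bf 1.} \emph{The graph.}
For $x\in F$ consider the largest scale at which the cone condition fails:
\[
\rho(x):=\sup\big\{|y-x|:\ y\in F,\ |y-x|\geq\kappa|\pi(y-x)|\big\}\in[0,r].
\]
By Vitali's lemma there are at most countably many $x_i\in F$ with
$\rho_i:=\rho(x_i)>0$ such that the balls $\overline B_{\rho_i}(x_i)$ are
disjoint and the sets $F_i:=F\cap\overline B_{5\rho_i}(x_i)$ cover
$\{\rho>0\}$.

Any two distinct points $x,y$ of $Z:=\{\rho=0\}\cup\{x_i\}_i$ satisfy
$|x-y|>\min\{\rho(x),\rho(y)\}$, and hence $|x-y|<\kappa|\pi(x-y)|$. So on $Z$
the coordinate $x\cdot e$ is a $\sqrt{\kappa^2-1}$-Lipschitz function of
$\pi x$. Extending it to $e^\perp$ with the same constant, we obtain a graph
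$\gamma(e^\perp)\supset Z$. Moreover,
$|\pi(x_i-x_j)|>(\rho_i+\rho_j)/\kappa$ for $i\neq j$, so the discs
\[
D_i:=\{p\in e^\perp:\ |p-\pi x_i|<\rho_i/\kappa\}
\]
are disjoint. They lie in a disc of radius $2r$, and therefore
\begin{equation}\label{e:packing}
\sum_i\rho_i^{n-1}\leq Cr^{n-1}.
\end{equation}

\smallskip
\noindent{\bf 2.} \emph{Points where the frequency has dropped.}
Put $t_i:=25\rho_i$ and
\[
F_i^*:=\{z\in F_i:\ I(z,t_i)>\ell-\eta\}.
\]
Split each $F_i\setminus F_i^*$ into at most $C$ pieces of size $t_i/400$, and
assign them to $\cB$. They have level at most $\ell-\eta$, so (iii) follows
from \eqref{e:packing}.

It remains to cover the nonempty sets $F_i^*$. By the definition of $\ell$ and
by \eqref{e:drop},
\begin{equation}\label{e:pinch}
I(z,400r)-I(z,t_i)\leq\eta,\qquad W(z,t_i)+W(z,4t_i)\leq C\eta
\qquad\forall\,z\in F_i^*.
\end{equation}
Choose $z_i\in F_i^*$. We say that $i$ is of the first kind if
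$\sigma(z_i,t_i)>\delta$, and of the second kind otherwise.

\smallskip
\noindent{\bf 3.} \emph{Indices of the first kind.}
By \eqref{e:pinch}, Lemma~\ref{l:split} applies to $F_i^*$ at $(z_i,t_i)$ with
$\theta=C\sqrt\eta\leq1/25$. It splits $F_i^*$ into at most $C\theta^{2-n}$
pieces of size $\theta t_i$, which we assign to $\cA$. By \eqref{e:packing},
their total contribution to $\sum_\cA r_j^{n-1}$ is at most
$C\sqrt\eta\,r^{n-1}$.

\smallskip
\noindent{\bf 4.} \emph{Indices of the second kind.}
We first show that $P(z_i,\cdot)$ has turned. By the definition of $\rho_i$
there is $y_i\in F$ with $\rho_i/2\leq|y_i-x_i|\leq\rho_i$ such that
$\xi:=\pm(y_i-x_i)/|y_i-x_i|$ satisfies $|\pi\xi|\leq1/\kappa$. For a suitable
choice of the sign, $|\xi-e|\leq2/\kappa$. Both $x_i$ and $y_i$ lie within
distance $6\rho_i<t_i/4$ of $z_i$. So \eqref{e:pinch} and Lemma~\ref{l:flat}
give $P(z_i,t_i)[\xi]\leq50^2\tau=\frac1{4n}$, and
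\[
P(z_i,t_i)[e]\leq\frac1{4n}+\frac4\kappa=\frac1{2n},
\qquad\text{whereas}\qquad P(z_i,25r)[e]\geq\frac1n.
\]
Proposition~\ref{p:turn} and \eqref{e:pinch} now yield
\[
\frac1{4n^2}\leq
C\eta\Big(1+\int_{t_i}^{50r}\sigma(z_i,t)\,\frac{\dd t}t\Big).
\]
As $\eta$ is small, this integral is at least $c/\eta$. For $p\in D_i$ we have
$|\gamma(p)-z_i|\leq6\rho_i\leq t_i$, so \eqref{e:sigma} gives
\[
\int_0^{200r}\sigma(\gamma(p),t)\,\frac{\dd t}t\geq\frac c\eta
\qquad\forall\,p\in D_i.
\]
The $D_i$ are disjoint. Lemma~\ref{l:graph}, in a ball of radius $200r$ centred
on $E$, therefore gives
\[
\sum_{i\text{ of the second kind}}\rho_i^{n-1}\leq C\eta\,r^{n-1}.
\]
Split each of these $F_i^*$ into at most $C$ pieces of size $\rho_i$, and
assign them to $\cA$.

\smallskip
\noindent{\bf 5.} \emph{Conclusion.}
Collect the graphs and the pieces obtained for the $n$ choices of $e$. All
sizes are at most $r$, so all levels are at most $\ell$. Moreover,
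$\sum_\cA r_j^{n-1}\leq C\sqrt\eta\,r^{n-1}$, which gives (ii) once $\eta$ is
fixed small enough. (If $n=1$, then $\sigma=0$, neither kind of index occurs,
and $\cA$ is empty.) Finally, each piece lies within distance $5\rho_i$ of some
$x_i\in G$ and, $\eta$ being now fixed, has size at least $c\rho_i$. This
gives (i).\qed

\section{Structure of the free boundary}\label{s:rect}

\begin{proof}[Proof of Theorem~\ref{t:rect}]
Let $\cH^{n-1}_\infty$ be the Hausdorff content, and put
\[
\cU(E):=\inf\big\{\cH^{n-1}_\infty(E\setminus Y):\
Y\text{ is a countable union of graphs}\big\}.
\]
The infimum is attained, and $\cU$ is countably subadditive. Let $m_k\geq0$ be
the least constant such that $\cU(E)\leq m_kr^{n-1}$ for all pieces $(E,r)$ of
level less than $k\eta$. Then $m_0=0$ and $m_k\leq C$, and
Proposition~\ref{p:cover} gives
\[
m_k\leq\tfrac12m_k+Cm_{k-1}.
\]
Hence $m_k=0$ for every $k$, and countably many graphs cover
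$\cH^{n-1}$-almost all of $\Gamma_K$. A Lipschitz function agrees with a $C^1$
function outside a set of arbitrarily small measure \cite[3.1.16]{Fe69}. So
each graph is covered, up to a null set, by countably many $C^1$ submanifolds.
It remains to exhaust $B_1'$ by compact sets $K$.
\end{proof}

\section{Classification of blow-ups}\label{s:blowup}

Let $h=\lim_ku_{x,r_k}$ be a blow-up at $x\in\Gamma_K$, and let $M_h$ be the
matrix $M(0,1)$ computed for $h$. By scaling and Theorem~\ref{t:reg}(ii),
$M(x,r_k)\to M_h$. If $M_h[e]=0$, then $\de_eh$ is a constant multiple of $h$
in $B_1$. These two functions are homogeneous of different degrees, so
\begin{equation}\label{e:kernel}
M_h[e]=0\quad\Longrightarrow\quad\de_eh\equiv0.
\end{equation}

\subsection{The exceptional set}

\begin{proof}[Proof of Theorem~\ref{t:freq}: part I]
Define
\[
\Sigma(u):=\big\{x\in\Gamma(u):\ \liminf_{r\downarrow0}\sigma(x,r)>0\big\}.
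\]
At any other free boundary point, $M_h$ has rank at most one for some blow-up
$h$. By \eqref{e:kernel}, $h$ depends only on $x_{n+1}$ and on one horizontal
variable. So $\lambda(x)\in J$ by Lemma~\ref{l:2d}.

If $n=1$, then $\Sigma(u)=\emptyset$. If $n\geq2$, it suffices to bound the
dimension of
$\Sigma_\delta:=\{x\in\Gamma_K:\liminf_{r\downarrow0}\sigma(x,r)>\delta\}$ for
each $\delta>0$. Let $\theta\in(0,1)$. By \eqref{e:drop}, $W(x,r)\to0$ as
$r\downarrow0$. Hence $\Sigma_\delta$ is covered by the sets
\[
A_j:=\big\{x\in\Gamma_K:\ \sigma(x,r)\geq\delta\text{ and }
W(x,4r)\leq\theta^2\delta\text{ for all }r\leq r_0/j\big\},\qquad j\geq1.
\]
By $k$ rounds of Lemma~\ref{l:split}, a subset of $A_j$ of diameter at most
$r_0/j$ is a union of at most $(C\theta^{2-n})^k$ sets of diameter at most
$\theta^k$. Thus $\dim_\cH\Sigma_\delta\leq n-2+\log C/\log(1/\theta)$. Now let
$\theta\downarrow0$.
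\end{proof}

\subsection{Uniqueness of blow-ups}

\begin{proof}[Proof of Theorem~\ref{t:freq}: part II]
By \S\ref{s:rect}, countably many graphs cover almost all of $\Gamma_K$. So
Lemma~\ref{l:graph} gives
\[
\int_0^{r_0}\sigma(x,t)\,\frac{\dd t}t<\infty
\qquad\text{for $\cH^{n-1}$-a.e. }x\in\Gamma_K.
\]
Fix such an $x$. By Proposition~\ref{p:turn}, $P(x,r)$ converges as
$r\downarrow0$. Since $\liminf_{r\downarrow0}\sigma(x,r)=0$ and $\tr M\geq c$,
the limit is $\nu\otimes\nu$ for a unit vector $\nu$. By \eqref{e:kernel},
every blow-up at $x$ is a function of $(y\cdot\nu,y_{n+1})$. By
Lemma~\ref{l:2d}, it is one of the functions
$h_{\lambda(x)}(\pm y\cdot\nu,y_{n+1})$.

We conclude by connectedness, as in \cite{FS18}. The curve $r\mapsto u_{x,r}$
is continuous in $L^2(B_1,\mm)$ and precompact as $r\downarrow0$, so its set of
limit points is connected. Having at most two elements, it is a singleton.
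\end{proof}

\appendix
\section{Homogeneous solutions in the plane}\label{a:2d}

The following classification is contained in \cite[Proposition~A.1]{FS18}. We
derive it from standard facts on Jacobi polynomials
\cite[Chapters~III--IV]{Sz75}. For $A,B>-1$, the equation
\begin{equation}\label{e:jacobi}
(1-t^2)q''+\big(B-A-(A+B+2)t\big)q'+\mu q=0
\end{equation}
has a nonzero solution that is smooth on $[-1,1]$ only if $\mu=k(k+A+B+1)$ for
an integer $k\geq0$. That solution is then a multiple of the Jacobi polynomial
$P_k^{(A,B)}$, which has degree $k$ and $k$ simple zeros in $(-1,1)$.

\begin{lemma}\label{l:2d}
Let $h\not\equiv0$ be a $\lambda$-homogeneous solution in $\R^2$ with
$\lambda\geq1+s$. Then $\lambda\in J$, and $\lambda$ determines $h$ up to a
positive factor and the reflection $x_1\mapsto-x_1$.
\end{lemma}

\begin{proof}
Write $h(x)=|x|^\lambda f(x_1/|x|)$. The equation in $\{x_2>0\}$ becomes
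\[
(1-t^2)f''-(1+a)tf'+\lambda(\lambda+a)f=0\qquad\text{in }(-1,1).
\]
The points $t=\pm1$ are regular singular points with exponents $0$ and $s$. So
near $t=1$ we have $f=b_0f_0+b_1(1-t)^sf_1$, where $f_0,f_1$ are analytic and
equal to $1$ at $t=1$. Here $b_0=h(1,0)$, and $b_1$ is a positive multiple of
$\de^ah(1,0)$. By \eqref{e:bc}, either $b_0>0=b_1$ or $b_0=0>b_1$. The same
holds at $t=-1$. Hence
\[
f=(1-t)^\alpha(1+t)^\beta q,\qquad\alpha,\beta\in\{0,s\},
\]
where $q$ is analytic on $[-1,1]$, positive at an endpoint with exponent $0$
and negative at an endpoint with exponent $s$.

Substitution shows that $q$ solves \eqref{e:jacobi} with $A=2\alpha-s$,
$B=2\beta-s$ and $\mu=(\lambda-\alpha-\beta)(\lambda+\alpha+\beta+a)$. Since
$\lambda+a>0$, it follows that $\lambda=k+\alpha+\beta$ and that $q$ is a
multiple of $P_k^{(A,B)}$. As $q$ changes sign exactly $k$ times, $k$ is even
if $\alpha=\beta$ and odd otherwise. Together with $\lambda\geq1+s$, this gives
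$\lambda\in J$. The three families in $J$ are disjoint, so $\lambda$ determines
$k$ and the unordered pair $\{\alpha,\beta\}$. The sign of $q$ is fixed by the
endpoint conditions.
\end{proof}

We let $h_\lambda$ be one such solution, normalized so that
$h_\lambda(y_1,y_{n+1})$ has unit norm in $L^2(\de B_1,|y_{n+1}|^a\cH^n)$.

\end{document}
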